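\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\OPT}{\textsf{OPT}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Ball}{\operatorname{Ball}}
\newcommand{\Insert}{\textsc{Insert}}

\title{Tight Bounds for Online $k$-Median with Consistent Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online $k$-median with consistent clusters, each point receives a permanent cluster label when it arrives, and the algorithm knows in advance a budget $B$ that is at least the optimal cost. Moseley, Newman and Pruhs showed that cost $O(k^5 3^k)\cdot B$ is achievable and that deterministic algorithms must pay $\Omega(k)\cdot B$. We close this gap with a simple deterministic algorithm of cost $O(k)\cdot B$. More generally, when the algorithm may use $L\ge k$ labels, we show that the optimal competitive ratio is $\Theta(L/(L-k+1))$, with or without randomization. The same holds for $k$-means and for every fixed power $z\ge1$ of the distance. If clusters may be merged, the same ratio is achievable with no budget, and is again optimal for deterministic algorithms.
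\end{abstract}

\section{Introduction}

An instance of $k$-median clustering is a collection $X=\{x_1,\dots,x_n\}$ of points in a metric space $(\mathcal M,d)$. A solution partitions $X$ into at most $k$ clusters, and each cluster $C$ costs $\min_{c\in C}\sum_{x\in C}d(x,c)$. Raising the distances to a power $z\ge1$ gives $(k,z)$-clustering, and the case $z=2$ is $k$-means. We write $\OPT$ for the least total cost of a solution.

When the points arrive one at a time, we would like the clustering to be both cheap and stable. Stability can be asked of the centers or of the clusters. We study the strictest requirement on clusters: each point is given a label on arrival and keeps it forever. Centers are chosen only at the end, to evaluate the cost. This is the appropriate model when the label is acted on immediately, as when a news story is filed under a topic.

Without further information no bounded competitive ratio is possible, even for $k=2$~\cite{LSS16,MNP24}. Moseley, Newman and Pruhs~\cite{MNP24} therefore give the algorithm a budget $B$. An algorithm is \textbf{$c$-competitive with respect to the budget} if its cost is at most $cB$ on every input with $\OPT\le B$. This paper determines the best possible $c$ up to a constant factor.

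\subsection{Prior Work on Consistent Clustering}

The closest work is~\cite{MNP24}, which introduced the model. It gives a deterministic algorithm that is $O(k^53^k)$-competitive with respect to the budget, and a lower bound of $\Omega(k)$ for deterministic algorithms. We know of no later improvement to either bound.

Most work on consistency concerns centers, and lets a point switch to its nearest center for free. Liberty, Sriharsha and Sviridenko~\cite{LSS16} never close a center, but open more than $k$ of them by logarithmic factors. Other algorithms keep $k$ centers and change them rarely~\cite{LV17,FLNS21,CJWZ25}, or pay for the distance that the centers move~\cite{CHM26}. Changes of label are counted in~\cite{CFHLNS25,GGM25}. These two papers study the offline problem of updating a given clustering with a limited number of reassignments.

In the incremental model of Charikar, Chekuri, Feder and Motwani~\cite{CCFM04} there is no budget, and clusters may be merged but not split. For $k$-median in this model, Charikar and Panigrahy~\cite{CP04} proved a deterministic lower bound of $\Omega(k)$ with $k$ clusters. Fotakis~\cite{Fot06} obtained a constant ratio with $O(k)$ clusters, by way of a constant-competitive facility location algorithm that merges clusters.

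\subsection{Our Contribution}

Our main result is a deterministic algorithm for $k$-median that uses at most $k$ labels and has cost at most
\[
224\cdot\OPT+2016\cdot kB
\]
whenever $\OPT\le B$. The optimal competitive ratio is therefore $\Theta(k)$. The algorithm spends $O(i\log i)$ time on the $i$th point and needs no offline clustering subroutine.

We prove this as one case of a tight trade-off. Suppose that the algorithm may use $L\ge k$ labels, while the budget still refers to $k$ clusters. Throughout the paper, let
\[
\lambda=\frac{L}{L-k+1}.
\]
For every $L\ge k$ and every fixed $z\ge 1$, our algorithm is $O(\lambda)$-competitive for $(k,z)$-clustering (Theorems~\ref{thm:cost} and~\ref{thm:labels}). No randomized algorithm does better than $\lambda/7$ (Theorem~\ref{thm:lower}). For example, $\lceil(1+\varepsilon)k\rceil$ labels give ratio $O(1+1/\varepsilon)$. If cost is measured by the $\ell_z$ norm of the distances, the optimal ratio is $\Theta(\lambda^{1/z})$, with constants that do not depend on $z$. The function $\lambda$ is familiar from paging with resource augmentation~\cite{ST85}.

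Finally, we show that the budget can be dropped if merging is allowed. In the incremental model, the optimal deterministic ratio against the current optimum is also $\Theta(\lambda)$ (Theorem~\ref{thm:merge}). For $L=k$ our upper bound matches the lower bound of~\cite{CP04}.

We have not optimized constants. For $k$-median with $k$ labels, our results place the optimal ratio between $k$ and $2240k$, and we do not determine its exact value.

\section{Technical Overview}\label{sec:overview}

In this section take $z=1$ and $L=k$. We keep three ideas from~\cite{MNP24}. Each label is represented by a \emph{pivot}. Each pivot carries a measure of how dense the input is around it. Pivots are kept far apart relative to their densities, which certifies that there are at most $k$ of them.

We measure density by a radius, in the manner of Mettu and Plaxton~\cite{MP03}. The radius $r$ of a point $x$ is chosen so that every solution of cost at most $B$ must have a center within distance $r$ of $x$. Dense regions thus have small radii. It is enough for feasibility that these balls around the pivots be disjoint.

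In this language, \cite{MNP24} asks that two pivots with radii $r$ and $r'$ be at distance at least roughly $\beta\max\{r,r'\}$. To see the difficulty with this rule, take two pivots of radius $1$ at distance $\beta$, and let a very dense cluster form between them. The new cluster is too close to both pivots, whatever the value of $\beta$. It can neither become a third pivot nor replace just one of the two. The algorithm of~\cite{MNP24} makes room by dividing $\beta$ by $3$ for each new label, and this is the source of its factor $3^k$.

We require instead that
\[
d(p,p')>\max\{r,r'\}+2\min\{r,r'\}.
\]
The larger coefficient is on the \emph{smaller} radius. Two pivots of radius $1$ are now more than $3$ apart, while a very dense point is too close to a pivot only if it is within distance about $1$. In general, a point can be too close to at most one pivot whose radius is more than four times its own. It can then replace that pivot without weakening the separation. Each replacement divides the radius by more than four, so the movements of a pivot form a geometric series. As a result, every point $x_i$ stays within $14r_i$ of the pivot of its label, where $r_i$ is the radius of $x_i$ on arrival.

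It remains to bound the cost. We cannot simply add up the radii, since $n$ copies of one point have $\sum_i r_i=\Theta(B\log n)$. Instead we group the points by the scale $\sigma$ of their distance to their final pivot. A point at distance $\Omega(\sigma)$ from the optimal centers is paid for by its optimal cost. The other points of scale $\sigma$ split into groups of $O(B/\sigma)$ points, so each group costs $O(B)$. Each group sits next to an optimal center that has a final pivot at distance $\Theta(\sigma)$. There are at most $2k$ optimal centers and final pivots in all, and a packing argument shows that they can account for only $O(k)$ groups over all scales together.

\section{Preliminaries}\label{sec:prelim}

We begin with the lower bound that our algorithm matches. For a randomized algorithm, competitiveness refers to the expected cost on each fixed input.

\begin{theorem}\label{thm:lower}
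Let $L\ge k\ge1$ and $z\ge1$. If a randomized algorithm with $L$ labels is $c$-competitive with respect to the budget in all metric spaces, then $c\ge\lambda/7$. If $L=k$ then $c\ge k$, even on the real line.
\end{theorem}

Appendix~\ref{app:lower} contains the proof.

\medskip\noindent\textbf{Assumptions.} The metric space $\mathcal M$ is arbitrary, and $B>0$. Several points may share a location, and collections of input points are counted with multiplicity. The algorithm does not know $n$. The center of a cluster must be one of its points. Our upper bounds hold even against solutions whose centers lie anywhere in $\mathcal M$.

\medskip\noindent\textbf{Terminology.} Let $X_i=\{x_1,\dots,x_i\}$, and let $\Ball(x,r)$ be the closed ball of radius $r$ around $x$. For a finite nonempty $Y\subseteq\mathcal M$, let $\cost(S;Y)=\sum_{x\in S}d(x,Y)^z$, and write $\cost(S;y)$ when $Y=\{y\}$. The centers of an optimal solution form a set $Y$ with $|Y|\le k$ and $\cost(X;Y)\le\OPT$.

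The algorithm has one parameter, a \textbf{price} $F>0$. For a prefix $S$ of $X$ and $x\in S$, the \textbf{natural radius} of $x$ in $S$ is
\[
r_S(x)=\min\bigl\{r>0:\ |S\cap\Ball(x,r/2)|\cdot(r/2)^z\ge F\bigr\}.
\]
If $0=d_1\le d_2\le\cdots$ are the distances from $x$ to the points of $S$, then $r_S(x)=2\min_h\max\{d_h,(F/h)^{1/z}\}$. So the minimum exists and can be found by sorting. This is a counting version of the radius of~\cite{MP03} (see also~\cite{BCIS05}). Its reciprocal plays the role of the natural weight in~\cite{MNP24}. We use only the following two properties.

\begin{proposition}\label{prop:radius}
Let $r=r_S(x)$.
\begin{enumerate}[label=(\alph*)]
\item If $d(x,Y)>r$, then $\cost(S\cap\Ball(x,r/2);Y)>F$.
\item If $0<\sigma<r/2$, then $|S\cap\Ball(x,\sigma)|<F/\sigma^z$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (a), the ball holds at least $F/(r/2)^z$ points of $S$, and each is farther than $r/2$ from $Y$. Part (b) is the minimality of $r$.
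\end{proof}

Two pairs $(x,r)$ and $(x',r')$, each consisting of a point and a positive radius, are \textbf{separated} if
\begin{equation}\label{eq:sep}
d(x,x')>\max\{r,r'\}+2\min\{r,r'\}. \tag{$\star$}
\end{equation}
Otherwise they are \textbf{attached}.

\section{Algorithm Description}\label{sec:algo}

Given $k$, $L$ and $B$, set $F=B/(L-k+1)$, so that $LF=\lambda B$. For each label $j$ in use, the algorithm stores a \textbf{pivot} $(p_j,\rho_j)$, consisting of an input point and a radius. There are no pivots at the start. When $x_i$ arrives, the algorithm computes $r_i=r_{X_i}(x_i)$ and gives $x_i$ the label returned by $\Insert(x_i,r_i)$.

The subroutine $\Insert(x,r)$ performs one of three operations.
\begin{enumerate}[label=(\arabic*)]
\item \textbf{Join.} \textbf{If} $(x,r)$ is attached to a pivot $(p_j,\rho_j)$ with $\rho_j\le4r$, \textbf{then} return any such $j$.
\item \textbf{Move.} \textbf{Else if} $(x,r)$ is attached to a pivot $(p_j,\rho_j)$, \textbf{then} replace this pivot by $(x,r)$ and return $j$.
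\item \textbf{Add.} \textbf{Else} create a new label with pivot $(x,r)$ and return it.
\end{enumerate}
Stored radii are never recomputed. A pivot changes only through a Move.

\section{Algorithm Guarantees and Invariants}\label{sec:guarantees}

We state the two guarantees for an arbitrary price $F>0$ and an arbitrary input $X$. In both, $m$ is the number of labels created and $Y$ is any finite nonempty subset of $\mathcal M$. The first bounds the cost and is proved in Section~\ref{sec:cost}.

\begin{theorem}\label{thm:cost}
The algorithm's clustering has cost at most
\[
224^z\cost(X;Y)+18\cdot56^z\,(|Y|+m)\,F.
\]
In particular, if $\OPT\le B$ and $F=B/(L-k+1)$, its cost is at most $224^z\,\OPT+36\cdot56^z\,\lambda B$.
\end{theorem}

The second bounds the number of labels and is proved in Section~\ref{sec:feasible}.

\begin{theorem}\label{thm:labels}
We have $m\le|Y|+\cost(X;Y)/F$. Moreover, if $\OPT\le B$ and $F=B/(L-k+1)$, then $m\le L$.
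\end{theorem}

The general forms also cover a budget that turns out to be too small. If the algorithm is allowed to continue, it uses at most $k+\OPT/F$ labels and, for fixed $z$, has cost $O(\OPT+kF)$.

\subsection{Invariants}

The next two lemmas hold for any sequence of calls to $\Insert$ with positive radii. The first is used to count labels.

\begin{lemma}\label{lem:sep}
After every call, the pivots are pairwise separated.
\end{lemma}

The second is used to bound the cost.

\begin{lemma}\label{lem:close}
If $\Insert(x,r)$ returns $j$, then $d(x,p_j)\le14r$ after this call and after every later call.
\end{lemma}

\subsection{Proofs of the Invariants and of Feasibility}\label{sec:feasible}

\begin{proof}[Proof of Lemma~\ref{lem:sep}]
We use induction on the number of calls. A Join changes nothing. An Add happens only when $(x,r)$ is separated from every pivot. For a Move, it suffices to show that $(x,r)$ is attached to just one pivot, since that pivot is removed.

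Suppose that $(x,r)$ is attached to the pivots of two labels $h\ne j$, where $\rho_h\ge\rho_j$. No Join was possible, so $\rho_j>4r$. Then
\[
d(p_h,p_j)\le d(p_h,x)+d(x,p_j)\le(\rho_h+2r)+(\rho_j+2r)<\rho_h+2\rho_j .
\]
So these two pivots were attached before the call, contrary to the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:close}]
If a Move replaces $(p,\rho)$ by $(p',\rho')$, then the two pairs are attached and $\rho>4\rho'$. Hence
\[
d(p,p')\le\rho+2\rho'\le2(\rho-\rho').
\]
These bounds telescope, so a pivot whose current radius is $\rho$ travels at most $2\rho$ in the future.

If the call $\Insert(x,r)$ is a Move or an Add, it leaves pivot $j$ equal to $(x,r)$. So $p_j$ stays within $2r$ of $x$. If it is a Join, then $\rho_j\le4r$, and attachment gives $d(x,p_j)\le4r+2r$. The pivot later travels at most $8r$, for a total of $14r$.
\end{proof}

Feasibility rests on a disjoint-balls argument like that of~\cite{MNP24}. Our version also counts the balls that contain no center.

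\begin{proposition}\label{prop:balls}
Let $(p_1,\rho_1),\dots,(p_m,\rho_m)$ be pairwise separated, where each $\rho_j$ is the natural radius of $p_j$ in some prefix of $X$. If $m>|Y|$, then $\cost(X;Y)>(m-|Y|)F$.
\end{proposition}

\begin{proof}
By~\eqref{eq:sep}, $d(p_h,p_j)>\rho_h+\rho_j$ for $h\ne j$. So the balls $\Ball(p_j,\rho_j)$ are pairwise disjoint, and at least $m-|Y|$ of them contain no point of $Y$. By Proposition~\ref{prop:radius}(a), the input points in each such ball contribute more than $F$ to $\cost(X;Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:labels}]
By Lemma~\ref{lem:sep}, Proposition~\ref{prop:balls} applies to the final pivots. This gives the first statement. For the second, let $Y$ be the optimal centers. If $m\ge L+1$, the proposition gives $\OPT\ge\cost(X;Y)>(L+1-k)F=B$, a contradiction.
\end{proof}

\section{Bounding the Algorithm's Cost}\label{sec:cost}

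We show that \emph{any} assignment is cheap if it uses few centers and sends each point to a center within $14$ times its radius on arrival.

\begin{lemma}\label{lem:cost}
Let $I\subseteq[n]$, and let $Q\subseteq\mathcal M$ be finite. Suppose that each $i\in I$ is assigned a point $q_i\in Q$ with $d(x_i,q_i)\le14\,r_{X_i}(x_i)$. Then for every finite nonempty $Y\subseteq\mathcal M$,
\[
\sum_{i\in I}d(x_i,q_i)^z\le224^z\cost(X;Y)+18\cdot56^z\,(|Y|+|Q|)\,F.
\]
\end{lemma}

The proof treats points near $Y$ and points far from $Y$ separately, as is common in online facility location~\cite{Mey01,Fot06}. The near points are put into groups, and the next lemma counts the groups. It is a variant of the standard fact that a hierarchy of nets on a finite set has linear size once its non-branching levels are removed (see, e.g., \cite{HM06}).

A \textbf{scale} is a number $2^a$ with $a\in\mathbb Z$. An \textbf{$s$-packing} is a set of points whose pairwise distances all exceed $s$.

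\begin{lemma}\label{lem:packing}
Let $Z\subseteq\mathcal M$ be finite and nonempty. For each scale $\sigma$, let $S_\sigma\subseteq\mathcal M$ be a finite $\sigma$-packing. Suppose that for each $x\in S_\sigma$ there are $y,q\in Z$ with
\[
d(x,y)\le\sigma/4\qquad\text{and}\qquad28\sigma<d(x,q)\le56\sigma.
\]
Then $\sum_\sigma|S_\sigma|\le18|Z|$.
\end{lemma}

\subsection{Proofs for the cost bound}

\begin{proof}[Proof of Lemma~\ref{lem:packing}]
Let $\pi(s)$ be the largest size of an $s$-packing contained in $Z$. We show that for every scale $\sigma$,
\begin{equation}\label{eq:step}
|S_\sigma|\le2\bigl(\pi(\sigma/4)-\pi(128\sigma)\bigr).
\end{equation}
The two arguments of $\pi$ differ by a factor of $2^9$. So the sum of $\pi(\sigma/4)-\pi(128\sigma)$ over any finite interval of scales telescopes, leaving at most nine positive terms. Each is at most $|Z|$, and the lemma follows.

To prove~\eqref{eq:step}, fix $\sigma$, and for $x\in S_\sigma$ let $y(x)$ and $q(x)$ be the points given by the hypothesis. Let $W\subseteq Z$ be a $128\sigma$-packing of size $\pi(128\sigma)$. Split $S_\sigma$ into
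\[
S'=\{x\in S_\sigma:\ d(y(x),W)>\sigma/4\}\qquad\text{and}\qquad S''=S_\sigma\setminus S'.
\]
We use each part in turn to extend $W$ to a $(\sigma/4)$-packing in $Z$.

Distinct $x,x'\in S'$ have $d(y(x),y(x'))>\sigma-\sigma/2$. So $W\cup\{y(x):x\in S'\}$ is a $(\sigma/4)$-packing of size $|W|+|S'|$.

Each $x\in S''$ has a point $w(x)\in W$ within $\sigma/4$ of $y(x)$, and hence within $\sigma/2$ of $x$. The points $w(x)$ are distinct, because $S_\sigma$ is a $\sigma$-packing. By the triangle inequality,
\[
27\sigma<d(q(x),w(x))<57\sigma .
\]
Therefore $q(x)$ is farther than $128\sigma-57\sigma$ from every other point of $W$. Also, distinct $x,x'\in S''$ have $d(q(x),q(x'))>128\sigma-114\sigma$. So $W\cup\{q(x):x\in S''\}$ is a $(\sigma/4)$-packing of size $|W|+|S''|$.

Thus $|S'|$ and $|S''|$ are both at most $\pi(\sigma/4)-|W|$, which is~\eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
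Write $D_i=d(x_i,q_i)$, and discard the indices with $D_i=0$. Let $\sigma_i$ be the unique scale with $28\sigma_i<D_i\le56\sigma_i$. Since $D_i\le14\,r_{X_i}(x_i)$, we have $\sigma_i<r_{X_i}(x_i)/2$. Proposition~\ref{prop:radius}(b) then gives
\begin{equation}\label{eq:sparse}
|X_i\cap\Ball(x_i,\sigma_i)|<F/\sigma_i^z .
\end{equation}

Call $i$ \emph{far} if $d(x_i,Y)>\sigma_i/4$, and \emph{near} otherwise. A far index has $D_i\le56\sigma_i<224\,d(x_i,Y)$. So the far indices contribute at most $224^z\cost(X;Y)$ to $\sum_iD_i^z$.

Fix a scale $\sigma$. We partition the near indices with $\sigma_i=\sigma$ into groups as follows. While some of them remain, take the \emph{largest} remaining index $i$ and call $x_i$ a leader. Its group consists of all remaining indices $h$ with $d(x_h,x_i)\le\sigma$, and these are removed. Let $S_\sigma$ be the set of leaders. It is a $\sigma$-packing by construction.

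Every index in the group of $x_i$ is at most $i$. So by~\eqref{eq:sparse} the group has fewer than $F/\sigma^z$ members. Each member $h$ has $D_h\le56\sigma$, so the group contributes at most $56^zF$.

A leader $x_i\in S_\sigma$ is within $\sigma/4$ of a point of $Y$, and $28\sigma<d(x_i,q_i)\le56\sigma$. Hence Lemma~\ref{lem:packing} applies with $Z=Y\cup Q$. There are at most $18(|Y|+|Q|)$ groups over all scales, and so the near indices contribute at most $18\cdot56^z(|Y|+|Q|)F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
Let $Q=\{p_1,\dots,p_m\}$ be the final pivot points, and let $q_i=p_j$ when $x_i$ has label $j$. A point becomes $p_j$ only in a call that returns $j$. So $p_j$ belongs to cluster $j$, and the algorithm's cost is at most $\sum_id(x_i,q_i)^z$. By Lemma~\ref{lem:close}, we may apply Lemma~\ref{lem:cost} with $I=[n]$, which gives the first statement.

For the second, let $Y$ be the optimal centers. Then $|Y|+m\le2L$ by Theorem~\ref{thm:labels}, and $LF=\lambda B$.
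\end{proof}

\section{Replacing the Budget by Merges}\label{sec:merge}

For $k\ge2$, extra labels alone are no substitute for the budget. Release the points $D,D^2,\dots$ on the line, and stop as soon as some $D^i$ receives a label already in use. This happens with $i\le L+1$. The algorithm pays at least $(D^i-D^{i-1})^z$, while $\OPT\le L\,D^{(i-1)z}$. The ratio is unbounded as $D$ grows.

Merges, on the other hand, are enough. An \textbf{incremental} algorithm~\cite{CCFM04} receives no budget. After each arrival $x_t$ it outputs a partition of $X_t$ into at most $L$ clusters, and two points that share a cluster must share one at all later times. It is $c$-competitive if its cost at every time $t$ is at most $c\cdot\OPT_t$, where $\OPT_t$ is the optimal cost of $X_t$ with $k$ clusters.

\begin{theorem}\label{thm:merge}
For all $L\ge k\ge1$ and $z\ge1$, there is a deterministic incremental algorithm that is $2^{O(z)}\lambda$-competitive. No deterministic incremental algorithm has ratio below $\lambda/3$.
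\end{theorem}

If a merged cluster takes the label of its largest part, then a point's cluster at least doubles whenever its label changes. So each point is relabeled at most $\log_2n$ times.

The lower bound is proved in Appendix~\ref{app:merge}. For the upper bound we guess the budget, and reinsert the current centers whenever the guess is raised. This scheme follows~\cite{CCFM04,COP03}.

\begin{proof}[Proof of the upper bound]
Let $\alpha=12\cdot224^z$ and $\gamma=12\cdot56^z$. While the input occupies at most $k$ locations, cluster it by location, at cost $0$. Suppose that $x_i$ is the first point at a $(k+1)$st location, and let $\delta$ be the least distance between these $k+1$ locations. Set the guess to $B=(\delta/2)^z$ and start a phase at time $i$. Any $k$ centers leave one of these locations at distance at least $\delta/2$, so this first guess is at most $\OPT_t$ for all $t\ge i$.

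A phase that starts at time $i$ with guess $B$ runs as follows.
\begin{enumerate}[label=(\arabic*)]
\item Set $F=B/(L-k+1)$ and discard all pivots.
\item For each cluster $G$ output at time $i-1$, let $a$ be its best center. Call $\Insert(a,r_{X_{i-1}}(a))$ and give the returned label to all of $G$. We call these clusters \emph{inherited}.
\item For $t=i,i+1,\dots$, label $x_t$ as in Section~\ref{sec:algo}. \textbf{If} the resulting clustering has at most $L$ clusters and cost at most $\alpha\lambda B$, \textbf{then} output it. \textbf{Else} the phase \emph{fails}: discard this clustering and start a new phase at time $t$ with guess $\gamma B$.
\end{enumerate}
A cluster that has been output is never split, so the algorithm is incremental.

\begin{claim}\label{clm:fail}
If a phase with guess $B$ fails at time $t$, then $\cost(X_t;Y)>B$ for every $Y\subseteq\mathcal M$ with $1\le|Y|\le k$.
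\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:fail}]
Suppose that $\cost(X_t;Y)\le B$ for such a $Y$. We show that both tests in step (3) succeed at time $t$. By Lemma~\ref{lem:sep} and Proposition~\ref{prop:balls}, applied to $X_t$, there are at most $L$ labels.

Consider an inherited cluster $G$ with center $a$, inserted with radius $r$. Let $0<\sigma<r/2$. By Proposition~\ref{prop:radius}(b), fewer than $F/\sigma^z$ points of $G$ are within $\sigma$ of $a$. At most $\cost(G;a)/\sigma^z$ points of $G$ are farther away. Letting $\sigma$ tend to $r/2$ gives
\[
|G|\,(r/2)^z\le F+\cost(G;a).
\]
By Lemma~\ref{lem:close}, the current pivot point $q$ of the label of $G$ satisfies $d(a,q)\le28\cdot(r/2)$. Using $(u+v)^z\le2^{z-1}(u^z+v^z)$, we get
\[
\cost(G;q)\le2^{z-1}\bigl(\cost(G;a)+28^z|G|(r/2)^z\bigr)\le56^z\bigl(F+\cost(G;a)\bigr).
\]
The inherited clustering has at most $L$ clusters. It either has cost $0$ or passed the test with a guess of at most $B/\gamma$. So the inherited points pay at most
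\[
56^z\bigl(LF+\alpha\lambda B/\gamma\bigr)=(56^z+224^z)\,\lambda B
\]
to reach their pivots. By Lemmas~\ref{lem:close} and~\ref{lem:cost} with $I=\{i,\dots,t\}$, the other points pay at most $224^zB+36\cdot56^z\lambda B$. Each pivot point lies in its own cluster, and $\lambda\ge1$. The cost of the clustering is therefore at most $(37\cdot56^z+2\cdot224^z)\lambda B\le\alpha\lambda B$.
\end{proof}

By the claim, only finitely many phases fail at any one time. Let $B$ be the guess under which the clustering of $X_t$ is output. If $B$ is the first guess, then $B\le\OPT_t$. Otherwise the guess $B/\gamma$ failed at some time $t'\le t$. Applying the claim to the optimal centers $Y$ of $X_t$ gives $B/\gamma<\cost(X_{t'};Y)\le\OPT_t$. In both cases the output costs at most $\alpha\lambda B\le\alpha\gamma\lambda\cdot\OPT_t$.
\end{proof}

\appendix

\section{Lower Bound}\label{app:lower}

The construction builds on the one in~\cite{MNP24}. There, a point arrives that does not yet justify a new label, and its location is then made heavy. We release such points in batches large enough to exhaust the spare labels, and we place them all on a line.

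\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $s=L-k$, $b=2s+1$ and $R=\lfloor k/b\rfloor$. We first show that, already on the real line,
\begin{equation}\label{eq:lower}
c\ge R\cdot\frac{s+1}{2s+1}.
\end{equation}
For $s=0$ this says $c\ge k$. We may assume that $R\ge1$.

Let $\delta=(B/b)^{1/z}$. For $0\le i\le R$ and $0\le a<b$, define the location $u(i,a)=(a(R+1)+i)\,\delta$. These are distinct multiples of $\delta$. The input has rounds $i=1,\dots,R$. Round $i$ first releases $k$ points at $u(i-1,a)$ for every $a$. It then releases a single point, called a \emph{probe}, at $u(i,a)$ for every $a$.

Let $X^i$ be the input through round $i$, and let $H_i=\{u(h,a):0\le h<i,\ 0\le a<b\}$. Then $|H_i|=bi\le k$. The only points of $X^i$ outside $H_i$ are the probes of round $i$, so $\cost(X^i;H_i)=b\delta^z=B$. In particular, the whole input $X^R$ has $\OPT\le B$.

\begin{claim}\label{clm:few}
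For each $i$, with probability $1$ the algorithm uses at most $bi+s$ labels on $X^i$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:few}]
If $bi=k$, then $bi+s=L$ and there is nothing to prove. Otherwise, follow $X^i$ by $k-bi$ points that are at distance at least $D$ from each other and from $X^i$. This input has $\OPT\le B$. If more than $bi+s$ labels were used on $X^i$, then fewer than $k-bi$ labels remain. So one of the added points shares a cluster with another point, and that cluster costs at least $D^z$. The algorithm's behavior on $X^i$ does not depend on $D$. Hence the probability of using more than $bi+s$ labels is at most $cB/D^z$ for every $D$, and so it is $0$.
\end{proof}

Run the algorithm on $X^R$, and fix an outcome in which the bound of Claim~\ref{clm:few} holds for all $i$. Fix a best center for each final cluster. A point that is not at the location of its center pays at least $\delta^z$.

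Suppose that for some $i$ and some $u\in H_i$, no label used on $X^i$ has its center at $u$. At least $k$ points of $X^i$ lie at $u$, so the cost is at least $k\delta^z\ge RB$.

Otherwise, for every $i$, at least $bi$ of the labels used on $X^i$ are centered in $H_i$. So at most $s$ of them are centered elsewhere. The $b$ probes of round $i$ lie at distinct locations outside $H_i$, and hence at least $b-s=s+1$ of them pay $\delta^z$ or more. Over all rounds, the cost is at least $R(s+1)B/b$. In both cases we obtain~\eqref{eq:lower}, and in particular $c\ge R/2$.

Next take $n>L$ points at pairwise distance $(B/(n-k))^{1/z}$. Then $\OPT=B$, and any $L$ clusters cost at least $B(n-L)/(n-k)$. Letting $n$ grow gives $c\ge1$. Together the two bounds give
\[
\lambda=\frac{k+s}{s+1}\le1+\frac{2k}{b}<2R+3\le7c.\qedhere
\]
\end{proof}

\section{Lower Bound with Merges}\label{app:merge}

The following argument extends the $\Omega(k)$ bound of~\cite{CP04} to every $L\ge k$.

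\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:merge}]
Consider a $c$-competitive deterministic incremental algorithm. Take $L+1$ locations at pairwise distance $1$, and release one point at each. Every location has a \emph{representative}, which is initially its single point. To make a location \emph{heavy}, we release $kL$ more points there. Some $k$ of them then share a cluster. These $k$ points form the \emph{core} of the location, which becomes its representative. Since clusters are never split, each representative always lies within one cluster.

Perform $\lceil k/2\rceil$ steps. In each step, select two representatives that lie in the same cluster. They exist because there are at most $L$ clusters. Unless this is the last step, make each of their locations heavy if it is not heavy already. Fewer than $k$ locations become heavy, so the final optimal cost is at most $L+1-k$.

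Fix a best center for each final cluster. If some core is not at the location of its center, the algorithm pays at least $k$. Suppose instead that every core is. The two representatives selected in a step still share a cluster, so one of them is away from its center. That one must be a single point, and it pays $1$. No single point is selected twice, since its location is made heavy before the next step. So in either case the algorithm pays at least $k/2$, and $c\ge k/(2(L-k+1))$.

The instance of $n$ equidistant points from Appendix~\ref{app:lower} again gives $c\ge1$. Therefore $\lambda\le1+k/(L-k+1)\le3c$.
\end{proof}

\end{document}
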